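# The Space Complexity of Optimal Binary Search Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given access frequencies for $n$ keys and the gaps between them, the optimal binary search tree problem asks for a search tree of minimum total search cost. Knuth's algorithm from 1971 uses quadratic time and space. To our knowledge, no polynomial time algorithm has improved this space bound by more than logarithmic factors. We show that the space needed depends on the length of the frequencies. For polynomially bounded integers, polynomial time and $O(n^\varepsilon)$ space suffice for every $\varepsilon>0$. For arbitrary frequencies, we obtain $O(n^{2+\varepsilon})$ time and $n^2/2^{\Omega(\sqrt{\log n})}$ space. The exponent $2$ in the latter space bound is optimal among polynomial time algorithms, unless the single-exponential algorithm for satisfiability on path decompositions can be replaced by one that uses exponentially less space.

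## 1 Introduction

A search in a binary search tree ends at a key or in a gap between keys, and its cost is the number of keys inspected. Given a weight for each key and each gap, the *optimal binary search tree problem* is to find a tree that minimizes the weighted sum of these costs. For instance, for three keys of weights $5,1,3$ and gaps of weight zero, the balanced tree costs $17$. The optimal tree has the first key at the root and the third key below it, and costs $14$. The problem is a standard example of dynamic programming over intervals.

Let $n$ be the number of keys and $W$ the total weight. Extending work of Gilbert and Moore [6], Knuth [11] solved the problem in $O(n^2)$ time and space by tabulating the optimal cost of every interval of keys. Yao [18] later derived the time bound from a quadrangle inequality. Linear space suffices if all key weights are zero [9], or if a nearly optimal tree is acceptable [15]. Subquadratic algorithms are also known when there is no long run of very light items [12, 10]. See Thite [17] for a survey.

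For the exact general problem, the quadratic table has remained. Encoding it compactly saves a logarithmic factor, and recomputing its entries on demand takes superpolynomial time. Hirschberg's linear space technique for sequence comparison [7] does not apply directly, since an entry can depend on entries anywhere below it in the table. We study how much space a polynomial time algorithm needs.

### 1.1 Results

We use a RAM with read-only input and write-only output, in which a word holds an index or the cost of a tree. All our algorithms are deterministic. The first result removes the table when the weights have $O(\log n)$ bits.

**Theorem 1.** *For nonnegative integer weights of total $W\ge2$, an optimal binary search tree can be computed*

*(i) in $O(nW^{1.45})$ time and $O(n\log W)$ words, and*

*(ii) if $W=n^{O(1)}$, in polynomial time and $O(n^\varepsilon)$ bits, for any constant $\varepsilon>0$.*

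The degree of the polynomial in (ii) depends on $\varepsilon$ and on the exponent of $W$. The second result allows arbitrary weights and stays close to Knuth's running time.

**Theorem 2.** *For arbitrary nonnegative weights and any integer $2\le K\le n$, an optimal binary search tree can be computed in $n^2K^{O(\log K)}$ time and $O(n^2/K)$ words. In particular, $O(n^{2+\varepsilon})$ time and $n^2/2^{\Omega(\sqrt{\log n})}$ words suffice for any constant $\varepsilon>0$.*

The third result explains the difference between these bounds. A 3-CNF formula $\psi$, given with a path decomposition of width $s$, can be decided in $2^s|\psi|^{O(1)}$ time and space. The known ways of lowering the exponent of the space by a constant factor multiply the exponent of the time by $\Theta(\log|\psi|)$ [2].

**Theorem 3.** *Let $0<\varepsilon\le1$. Suppose the optimal cost for $n$ keys with $b$-bit integer weights can be computed in $(nb)^{O(1)}$ time and $n^{2-\varepsilon}b^{O(1)}$ bits. Then satisfiability of a 3-CNF formula $\psi$ with a given path decomposition of width $s$ can be decided in $2^{O(s)}|\psi|^{O(1)}$ time and $2^{(1-\varepsilon/3)s}|\psi|^{O(1)}$ space.*

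The resulting lower bound is conditional. The assumption that no such satisfiability algorithm exists is a sharper, pathwidth version of the conjecture of Allender et al. [2] that single-exponential time requires exponential space. See also Pilipczuk and Wrochna [16].

### 1.2 Techniques

For Theorem 1 we view a search tree as an alignment of the keys with the nodes of a complete binary tree of height $O(\log W)$. The representation of leaves by dyadic intervals goes back to Gilbert and Moore [6]. The alignment can be computed by a sweep and recovered by Hirschberg's recursion [7]. We then show that it is a shortest path through a chain of Monge matrices. The optimal paths to the entries of one layer do not cross, so a small directory locates all of them approximately. This gives a recursion of constant depth and degree $n^{\Theta(\varepsilon)}$. Chakraborty and Tewari [5] used a recursion of this shape for reachability in layered planar graphs.

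For Theorem 2 we cut Knuth's table into blocks and recursively split the unknown tree into an inner and an outer part. This combines the tree separators of Lewis, Stearns, and Hartmanis [14] with the blocking idea of Barnes et al. [3].

For Theorem 3 we construct instances with exponentially many nearly optimal trees, each described by two integer sequences. The sum and the difference of the sequences store the two halves of a shift register. Thus about $2^{s/2}$ keys simulate $s$ bits of memory.

## 2 Preliminaries

**Search Trees.** Let $N=n+1$. Key $k\in\{1,\dots,n\}$ has weight $p_k$ and lies between gaps $k-1$ and $k$. Gap $k\in\{0,\dots,n\}$ has weight $q_k$. A search tree is a full binary tree whose internal nodes are the keys and whose leaves are the gaps, in symmetric order. The *level* of a gap is its depth, and the level of a key is its depth plus one. The *cost* of the tree is the sum of weight times level over all keys and gaps.

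For $0\le i<j\le N$, the subinstance $[i,j]$ consists of gaps $i,\dots,j-1$ and the keys between them. Let $w(i,j)$ be its weight and $c(i,j)$ its optimal cost. Then $c(i,i+1)=0$, and for $j>i+1$,
$$c(i,j)=w(i,j)+\min_{i<k<j}\bigl(c(i,k)+c(k,j)\bigr).\tag{1}$$
Knuth's algorithm [11] computes all values with $j-i\le\ell$ in $O(n\ell)$ time and space.

We write $\nu(x)$ for the exponent of the largest power of two dividing $x$.

**Monge Matrices.** A matrix $M$ is *Monge* if
$$M(x,y)+M(x',y')\le M(x,y')+M(x',y)\qquad\text{for }x<x',\ y<y'.$$
We use the following standard facts, see [4]. It suffices to check adjacent rows and columns. Adding a function of the row or of the column preserves the property. The first row attaining the minimum of a column is nondecreasing in the column. The min-plus product of Monge matrices is Monge.

The function $c$ satisfies the Monge inequality whenever all four terms are defined [18]. The column minima of an $\ell\times\ell$ Monge matrix can be found in $O(\ell)$ time and space [1]. The same bound holds online [13]. That is, if $g(k,j)$ is defined for $1\le k<j\le\ell$ and satisfies the Monge inequality, we can report the values $\min_{k<j}(a_k+g(k,j))$ in order, even if $a_j$ is revealed only after the $j$th value has been reported.

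**Restrictions.** The *restriction* of a tree to a set of leaves is obtained by deleting the nodes with no descendant in the set and suppressing the nodes with one child.

**Lemma 4.** *Restriction does not increase the depth of a retained leaf. The node that separates two consecutive retained leaves has new depth at most the old depth of any internal node between them.*

*Proof.* No node gains an ancestor. The separating node is the lowest common ancestor of the two leaves, and all nodes between them lie in its subtree. ∎

In particular, replacing a subinstance of weight zero by one gap of weight zero preserves the optimal cost. One direction is Lemma 4. For the other, replace that gap by any tree on the subinstance. An instance is *reduced* if every maximal subinstance of weight zero has been replaced in this way.

**Height.** We need a Fibonacci bound of a well-known kind, see [8]. Let $\varphi=(1+\sqrt5)/2$.

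**Lemma 5.** *In an optimal tree for a reduced integer instance, all levels are at most $H=\lfloor\log_\varphi W\rfloor+2$.*

*Proof.* Write $W_v$ for the weight of the subtree of $v$. Let $v$ be an internal node with parent $u$ and grandparent $g$. A single or double rotation at $g$ decreases every level in the subtree of $v$. It increases by one the levels of $g$ and of its other subtree, and it increases no other level. Optimality gives $W_g-W_u\ge W_v$. Every internal node has $W_v\ge1$, so a path of $h$ internal nodes implies $W\ge\varphi^{h-2}$. ∎

## 3 Dyadic Embeddings

In this section and the next, the instance is reduced and has integer weights. We express the optimal cost as a minimum over increasing sequences.

Let $m=2^H=O(W^{1.45})$. A *dyadic interval* is an interval $[a2^r,(a+1)2^r]\subseteq[0,m]$ with integers $a,r\ge0$. Its level is $H-r$. For integers $x<y$, let $\gamma(x,y)$ be the least level of a dyadic interval contained in $[x,y]$. Let $\lambda(x)=H-\nu(x)$ for $x>0$, and put $\lambda(0)=0$ and $p_N=0$. An *embedding* is an integer sequence $0=x_0<x_1<\dots<x_N=m$. Its cost is
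$$\sum_{k=1}^{N}\bigl(q_{k-1}\gamma(x_{k-1},x_k)+p_k\lambda(x_k)\bigr).\tag{2}$$

**Lemma 6.** *The minimum cost of an embedding is $c(0,N)$. Any embedding can be converted to a search tree of no larger cost in $O(nH)$ time and space.*

*Proof.* The dyadic intervals form a complete binary tree in which the internal node with midpoint $x$ has depth $\lambda(x)-1$. By Lemma 5, an optimal search tree occupies a top part of this tree. Let $x_k$ be the midpoint of the node occupied by key $k$. Then gap $k-1$ occupies $[x_{k-1},x_k]$, and (2) is the cost of the search tree.

Conversely, given an embedding, choose for each $k$ a dyadic interval of level $\gamma(x_{k-1},x_k)$ inside $[x_{k-1},x_k]$. Remove everything below the chosen nodes and restrict to them. The node with midpoint $x_k$ lies between the nodes chosen for gaps $k-1$ and $k$. By Lemma 4, the resulting search tree has cost at most (2). We build it as the compacted trie of $N$ strings of length at most $H$. ∎

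Next we write (2) as a min-plus product. Let $P=2WH+1$, and for $x,y\in\{0,\dots,m\}$ define
$$M_k(x,y)=p_k\lambda(y)+\begin{cases}q_{k-1}\gamma(x,y)&x<y,\\ P\cdot(x-y+1)&x\ge y.\end{cases}$$

**Lemma 7.** *Each $M_k$ is Monge, and $c(0,N)$ is entry $(0,m)$ of the min-plus product of $M_1,\dots,M_N$.*

*Proof.* Every embedding costs at most $WH<P$, so the second claim follows from Lemma 6. For the first, ignore the term $p_k\lambda(y)$ and consider rows $x,x+1$ and columns $y,y+1$.

If $y\le x$, the multiples of $P$ on the two sides agree, and the left side has no other term. If $y=x+1$, the left side is $2q_{k-1}H$ and the right side is at least $P$. If $y\ge x+2$, we must show
$$\gamma(x,y)+\gamma(x+1,y+1)\le\gamma(x,y+1)+\gamma(x+1,y).$$
Suppose $[x,y+1]$ is not dyadic. A largest dyadic interval inside it then lies in $[x,y]$ or in $[x+1,y+1]$. Hence one term on the left equals $\gamma(x,y+1)$, and the other is at most $\gamma(x+1,y)$. Suppose instead that $[x,y+1]$ is dyadic of level $d$. Then both terms on the left are $d+1$, while $\gamma(x+1,y)\ge d+2$. ∎

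## 4 Computing Optimal Embeddings

### 4.1 Near-Linear Space

Consider the subproblem in which $x_i=a$ and $x_j=b$ are fixed and we minimize terms $i+1,\dots,j$ of (2). We start with $(i,j,a,b)=(0,N,0,m)$ and stop when $j=i+1$.

**Step 1: Sweep.** For $a\le y\le b$, let $E_k(y)$ be the least cost of terms $i+1,\dots,k$ subject to $x_k\le y$. Let $G_k(y)$ be their least cost subject to $x_k=y$, omitting $p_k\lambda(y)$. We have $E_i(y)=0$, and $E_k(a)=G_k(a)=\infty$ for $k>i$. The best dyadic interval for gap $k-1$ ends either before $y$ or at $y$. Therefore
$$G_k(y)=\min\Bigl\{G_k(y-1),\ \min_{x\ge a,\ [x,y]\text{ dyadic}}\bigl(E_{k-1}(x)+q_{k-1}\gamma(x,y)\bigr)\Bigr\},$$
$$E_k(y)=\min\bigl\{E_k(y-1),\ G_k(y)+p_k\lambda(y)\bigr\}.$$
We evaluate these for increasing $y$. Let $\mu=\lfloor(i+j)/2\rfloor$. With each value whose solution has placed key $\mu$, we also store $x_\mu$.

**Step 2: Recurse.** The value $G_j(b)$ carries the position $x_\mu$ of an optimal solution. We discard the tables and solve $(i,\mu,a,x_\mu)$ and $(\mu,j,x_\mu,b)$.

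**Analysis.** There are fewer than $2(b-a)$ dyadic intervals in $[a,b]$, so a sweep takes $O((j-i)(b-a))$ time. At each depth of the recursion the lengths $b-a$ sum to at most $m$, while $j-i$ halves from one depth to the next. The total time is thus $O(nm)$.

Apart from the latest column, we keep column $x$ only while some dyadic interval starting at $x$ is unfinished. There is at most one such interval per level, so the space is $O(nH)$. Reducing the instance and undoing the reduction take linear time and space. With Lemma 6, this proves Theorem 1(i).

### 4.2 Sublinear Space

We first consider a product of at most $K$ Monge matrices $M_1,M_2,\dots$ whose entries we can query. For intervals $X_0,\dots,X_r\subseteq\{0,\dots,m\}$ with $r\le K$, algorithm $\mathrm{Chain}(X_0,\dots,X_r)$ returns the minimum of $\sum_{g=1}^r M_g(x_{g-1},x_g)$ over all choices $x_g\in X_g$. If all intervals are singletons, it evaluates the sum.

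Otherwise, cut each $X_g$ into at most $K$ consecutive *blocks* of size at most $\lceil|X_g|/K\rceil$. Define $d_0=0$ and
$$d_g(y)=\min_{x\in X_{g-1}}\bigl(d_{g-1}(x)+M_g(x,y)\bigr)\qquad(y\in X_g).$$
Call the least minimizing $x$ the *predecessor* of $y$. Following predecessors gives an optimal sequence ending at $y$, which we call the *path* of $y$.

By the Monge property, each coordinate of this path is nondecreasing in $y$. Hence the elements of $X_g$ whose paths visit a given block form an interval. The *directory* of layer $g$ stores the endpoints of this interval for every block of $X_0,\dots,X_{g-1}$. It occupies $O(K^2)$ words, and it is empty for $g=0$. We process the layers in order, using two operations.

**Evaluating a Layer.** To compute $d_g(y)$, look up the blocks $Z_0,\dots,Z_{g-1}$ visited by the path of $y$, and call $\mathrm{Chain}(Z_0,\dots,Z_{g-1},\{y\})$. This call minimizes over a subset of the sequences ending at $y$, and the subset contains the path of $y$. It therefore returns $d_g(y)$.

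**Advancing the Directory.** For each $z\in X_{g+1}$, find its predecessor by evaluating $d_g(y)$ for one $y$ at a time. The predecessor and the old directory identify all blocks on the path of $z$. Update the endpoints for these blocks in the new directory. When all $z$ are done, discard the old directory.

At the last layer we return $\min_y d_r(y)$. Each invocation stores $O(K^2)$ words and makes $O(Km^2)$ recursive calls. The recursion has depth at most $\lceil\log_K(m+1)\rceil$. We obtain the following.

**Lemma 8.** *Let $K\ge2$ and $D=\lceil\log_K(m+1)\rceil$. An entry of the min-plus product of at most $K$ Monge matrices of order $m+1$ can be computed with $O(K^2D)$ words and $(Km)^{O(D)}$ operations and entry queries.*

To evaluate the product in Lemma 7, split its factors into at most $K$ consecutive groups of nearly equal size. The product of each group is Monge. We apply Lemma 8 to these products and answer its queries recursively.

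Take $K=\lceil n^{\varepsilon/3}\rceil+1$. If $W=n^{O(1)}$, then $D$ and the depth $\lceil\log_KN\rceil$ of this outer recursion are both constant. We therefore compute $c(0,N)$ in polynomial time and $O(K^2\log n)=O(n^\varepsilon)$ bits. The reduced instance is not stored, since each of its weights can be found by scanning the input with a few counters.

The same method computes any $c(i,j)$. Consider the optimal tree that always takes the least minimizer in (1). For each key, we descend from the root, recomputing these minimizers, and output the parent of the key. This takes polynomial time and $O(\log n)$ additional bits, which proves Theorem 1(ii).

## 5 Arbitrary Weights

Cut $\{0,\dots,N\}$ into $K$ consecutive nonempty blocks $B_1,\dots,B_K$ of size at most $\ell=O(n/K)$. We store prefix sums for evaluating $w$, and the *band* of all values $c(i,j)$ with $j-i\le2\ell$. This takes $O(n^2/K)$ time and space.

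A *type* is a pair $S=(I,J)$ with $I<J$, regarded as an interval of length $|S|=J-I$. A *table* of this type is a matrix indexed by $B_I\times B_J$. Let $C_S$ be the table of values of $c$. It is Monge, and it lies in the band if $|S|=1$.

### 5.1 Joining Tables

For tables $X$ and $Y$ of types $(I,R)$ and $(R,J)$, define $Q=\mathrm{Join}(X,Y)$ of type $(I,J)$ by
$$Q(i,j)=w(i,j)+\min\begin{cases}X(i,k)+Y(k,j)&k\in B_R,\\ c(i,k)+Q(k,j)&k\in B_I,\ k>i,\\ Q(i,k)+c(k,j)&k\in B_J,\ k<j.\end{cases}$$
If $X$ or $Y$ is Monge, we can compute $Q$ in $O(\ell^2)$ time and space. The first line needs one Monge minimization per row or per column. We then fill in $Q$ by decreasing $i$ and increasing $j$. The second line uses one online minimization per column, and the third uses one per row.

Unrolling the last two lines writes $Q(i,j)$ as a minimum of terms $g(i,j,i',j')+X(i',k)+Y(k,j')$, where $g$ does not depend on $X$, $Y$, or $R$. Thus Join distributes over entrywise minima in each argument. Unrolling (1) in the same way, until the root leaves $B_I\cup B_J$, gives
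$$C_{(I,J)}=\min_{I<R<J}\mathrm{Join}(C_{(I,R)},C_{(R,J)})\qquad(J-I\ge2).$$

A *skeleton* is a binary tree of types in which each internal node $(I,J)$ has children $(I,R)$ and $(R,J)$, and each leaf has length one. Its *value* is obtained by placing the tables $C$ at the leaves and joining upwards. By distributivity, $C_S$ is the entrywise minimum of the values of all skeletons with root $S$.

### 5.2 Inner and Outer Subproblems

Algorithm $\mathrm{Inner}(S)$ returns $C_S$. For $V\subseteq S$, algorithm $\mathrm{Outer}(S,V,X)$ returns the corresponding minimum over skeletons with root $S$ in which $V$ is treated as a leaf with table $X$.

**Algorithm Inner.** If $|S|=1$, read the answer from the band. Otherwise, return the minimum of
$$\mathrm{Outer}\bigl(S,Z,\mathrm{Join}(\mathrm{Inner}(Z_1),\mathrm{Inner}(Z_2))\bigr)$$
over all $Z\subseteq S$ with $|Z|>|S|/2$ and all splits of $Z$ into children $Z_1,Z_2$ of length at most $|S|/2$. Every skeleton has such a node, namely its lowest node of length greater than $|S|/2$.

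**Algorithm Outer.** Let $\sigma=|S|-|V|$. If $\sigma=0$, return $X$. Otherwise, return the minimum of
$$\mathrm{Outer}\bigl(S,Z,\mathrm{Join}(\mathrm{Outer}(Z_1,V,X),\mathrm{Inner}(Z_2))\bigr)$$
over all $Z\subseteq S$ with children $Z_1\supseteq V$ and $Z_2$ such that $|S|-|Z|\le\sigma/2$ and $|Z_1|-|V|\le\sigma/2$. The arguments of Join are swapped if $Z_2$ is the left child. Every skeleton has such a node, namely the lowest ancestor $Z$ of $V$ with $|S|-|Z|\le\sigma/2$.

In both algorithms, each candidate is a minimum over valid skeletons by distributivity, and every valid skeleton occurs in some candidate. Correctness follows by induction.

### 5.3 Analysis

Measure a call to Inner by $|S|$ and a call to Outer by $\sigma$. The measure halves within every two levels of recursion, so the depth is $O(\log K)$. Each invocation makes $O(K^3)$ calls and holds $O(1)$ tables. Every join has a Monge argument. Hence Inner uses $\ell^2K^{O(\log K)}$ time and $O(\ell^2\log K)=O(n^2/K)$ space.

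We recover the tree from the top down using (1). A subinstance with endpoints in equal or adjacent blocks is handled from the band. For one of type $(I,J)$ with $J-I\ge2$, we compute $C_{(I,J)}$ and take optimal roots in $B_I\cup B_J$ for as long as they exist. Each such root leaves one subinstance of the same type and one inside a block. When none exists, we compute $C_{(I,R)}$ and $C_{(R,J)}$ for one $R$ at a time until we find the root. We then discard the tables and continue with the two children.

The types encountered form a skeleton, so there are $O(K)$ of them and $O(K^2)$ calls to Inner. Scanning the candidate roots takes $O(n^2)$ time overall. This proves the general bound of Theorem 2. Choosing $K=2^{\lceil\delta\sqrt{\log n}\rceil}$ for a small constant $\delta>0$ gives the special case.

## 6 A Conditional Lower Bound

We first show that search trees can optimize over two coupled integer sequences. We then turn a formula into a bit stream and encode the stream by such sequences. Weights are rational until the last step. For a table $F$ we write $\|F\|=\max|F|$.

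### 6.1 Doubling Sequences

A *doubling problem* consists of the following data.

- Positive integers $t_0<T$ and $U$, and powers of two $M$ and $M_t$ with $4\le M_t\le M$.
- Integer start values $y_{t_0},y'_{t_0}\in[D,2^{t_0}-D]$, where $D=M+3U$.
- Convex functions $V_t$ on $\{-U,\dots,U\}$, for $t_0\le t<T$.
- Tables $F_t,F'_t$ on $\{0,\dots,M_t/2-1\}$, for $t_0<t\le T$.

A pair of integer sequences $(y_t),(y'_t)$ with these start values is *admissible* if $y_T=y'_T$ and all the numbers
$$\delta_t=y_{t+1}-2y_t,\qquad\delta'_t=y'_{t+1}-2y'_t$$
lie in $[-U,U]$.

We realize the tables by key weights using the next lemma, which is proved in Appendix A.

**Lemma 9.** *Let $m\ge2$ be a power of two and $F$ a table on $\{0,\dots,m-1\}$. There are $\eta_1,\dots,\eta_m\in[0,8\|F\|]$ and a number $\omega$ such that $\sum_i\eta_i\nu(y+i)=\omega-F(y)$ for $0\le y<m$.*

**Lemma 10.** *Given a doubling problem that has an admissible pair, we can construct a search tree instance with $O(T(M+U))$ keys whose optimal cost is a known constant plus the minimum, over admissible pairs, of*
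$$\sum_{t_0\le t<T}\bigl(V_t(\delta_t)+V_t(\delta'_t)\bigr)+\sum_{t_0<t\le T}\bigl(S_t(y_t)+S'_t(y'_t)\bigr).\tag{3}$$
*Here $S_t(y_t)=F_t(y_t\bmod M_t)$ whenever $y_t\bmod M_t<M_t/2$, and $|S_t(y_t)|\le5TM\|F_t\|$ for every admissible pair. The same holds for $S'_t$ and $F'_t$.*

*Proof.* In a search tree, give a gap of level $d$ the *width* $2^{-d}$. The widths sum to one. The *position* of a key is the total width to its left. A key at position $x2^{-t}$, with $x$ an integer, has level $t-\nu(x)$.

**Step 1: Base Weights.** We use two kinds of gaps. A *rigid* gap for level $t$ has base weight $3\cdot2^{-t}$ and intended level $t$. An *elastic* gap for level $t$ has base weight $4\cdot2^{-t}$ and intended levels $t-1$ and $t$. It is *wide* when it has level $t-1$.

If gap $g$ has base weight $q_g$ and level $d_g$, the base cost of the tree is
$$\sum_g\bigl(q_gd_g+4\cdot2^{-d_g}\bigr)-4.$$
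Increasing $d_g$ by one changes its summand by $q_g-2^{1-d_g}$. Each summand is therefore minimized exactly at the intended levels. Call a tree *tight* if every gap has an intended level. If a tight tree exists, the tight trees are exactly the trees of minimum base cost.

**Step 2: Layout.** The left part starts with rigid gaps of decreasing widths that sum to $(y_{t_0}-D)2^{-t_0}$, one for each $1$ in the binary expansion. Then, for $t=t_0+1,\dots,T$, *stage* $t$ consists of $2U$ elastic gaps followed by $M$ rigid gaps, all for level $t$.

The right part is built in the same way from right to left, with its initial gaps ending at position $(y'_{t_0}+D)2^{-t_0}$. Between the two parts we put $2D$ rigid gaps for level $T$.

Suppose that stage $t+1$ has $U+\delta_t$ wide gaps on the left and $U-\delta'_t$ on the right. Its widths are then $(D+\delta_t)2^{-t-1}$ and $(D-\delta'_t)2^{-t-1}$. By induction, the two copies of stage $t$ end at positions $(y_t-D)2^{-t}$ and $(y'_t+D)2^{-t}$. The widths sum to one exactly when $y_T=y'_T$. Thus every tight tree determines an admissible pair.

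Conversely, given an admissible pair, make the required number of outermost elastic gaps wide in each stage. The widths are then nonincreasing from both ends towards the middle. Every gap consequently starts at a multiple of its width, so the gaps are the leaves of a tight tree.

**Step 3: Extra Gap Weights.** In stage $t+1$ on the left, give the $i$th elastic gap from the outside the extra weight
$$\theta_i=V_t(i-1-U)-V_t(i-U).$$
Making this gap wide saves $\theta_i$. By convexity the $\theta_i$ are nonincreasing, so for a given number of wide gaps it is best to choose the outermost ones. The resulting cost is $V_t(\delta_t)$ plus a constant. On the right we use the function $\delta\mapsto V_t(-\delta)$.

**Step 4: Key Weights.** In a tight tree, the keys at the inner ends of the $M$ rigid gaps of stage $t$ on the left have positions $(y_t+o)2^{-t}$, for $M$ fixed consecutive offsets $o$. For $i=1,\dots,M_t/2$, choose such a key with offset $o_i\equiv i\pmod{M_t}$. Give it the weight $\eta_i$ that Lemma 9 provides for $F_t$. Up to a constant, these keys cost
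$$S_t(y_t)=\omega-\sum_i\eta_i\nu(y_t+o_i).$$
If $r=y_t\bmod M_t$ is less than $M_t/2$, then $0<r+i<M_t$. Hence $\nu(y_t+o_i)=\nu(r+i)$ and $S_t(y_t)=F_t(r)$.

For the general bound, note that $\omega=F_t(0)+\sum_i\eta_i\nu(i)$. All valuations involved lie in $[0,T]$, and $\sum_i\eta_i\le4M\|F_t\|$. This gives $|S_t(y_t)|\le5TM\|F_t\|$. We treat the right part likewise. All other keys have weight zero.

**Step 5: Scaling.** Let $\Theta$ be the sum of the absolute values of the weights in Steps 3 and 4. They contribute at most $N\Theta$ in absolute value to the cost of any tree. Base costs are multiples of $2^{-T}$. Multiply the base weights by an integer greater than $2^{T+1}N\Theta$. Then all weights are nonnegative and every optimal tree is tight, and the lemma follows. ∎

### 6.2 From Formulas to Streams

A path decomposition of $\psi$ of width $s\ge1$ is a sequence of *bags* of at most $s+1$ variables. Each variable occurs in consecutive bags, and the variables of each clause share a bag. We count the decomposition in the size $|\psi|$. Set
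$$h=\lceil\sqrt s\rceil+7,\qquad\ell=\Bigl\lceil\frac{s}{2(h-4)}\Bigr\rceil,\qquad L=2\ell+3.$$

A *stream* is a bit sequence $z_1z_2\cdots$, cut into blocks $Z_1,Z_2,\dots$ of $h$ bits. The last bit of each block is *free*. The other $h-1$ bits of $Z_j$ are *forced* as follows, for an integer $J$ and rules $\Phi_j$ chosen below.

- For $j\le J$ they are $01$, then $h-4$ *data bits*, then $0$. The data bits are zero for $j\le2L$, and equal $\Phi_j(Z_{j-L-1},Z_{j-L},Z_{j-L+1})$ otherwise.
- For $j>J$ they are all zero.

Some blocks $Z_j$ with $2L<j\le J-L$ are subject to a *test*, which is a predicate on $Z_j$. A stream is *accepting* if it passes all tests.

Group the blocks into rows of $L$. The data bits of a row form $L(h-4)\ge s+1$ one-bit registers. From one row to the next, the rules can copy all registers, swap two consecutive registers, or overwrite one register with the free bit of its block in the previous row.

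We let row $3$ copy row $2$ and then go through the bags. When a variable first appears, we assign it a register not used by another variable of the bag and overwrite that register with a free bit. For each clause, at a bag containing its variables, we swap their registers into the first block of the row and test the clause there. We finish with one copying row. This gives the following.

**Lemma 11.** *There are polynomial time computable rules and tests, with $J=|\psi|^{O(1)}$, such that an accepting stream exists if and only if $\psi$ is satisfiable. The free bits of the first two rows and of the last row are never used.*

### 6.3 Encoding Streams

Set $A=\ell(h-1)+1$, $U=2^A$, $t_0=(2L-\ell)h=(3\ell+6)h$, and $T=Jh$. For $t_0\le t\le T$, let
$$r_t=\lfloor t/h\rfloor-\ell-1,\qquad b_t=t-1-r_th,\qquad M_t=2^{b_t+3h}.$$
Then $2^{b_t}\ge32U$ and $M_t\le M:=2^{(\ell+5)h}$. Call the step from $t$ to $t+1$ *free* if $h$ divides $t+1$, and *forced* otherwise.

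**The Intended Sequences.** Consider a stream whose free bits are zero up to position $t_0$ and at position $T$. Let $\xi_t$ be the integer with binary expansion $z_1\cdots z_t$. Let $\pi_t<U$ be the integer whose bits, starting from the least significant, are $z_t$ and the next $A-1$ forced bits. Since $\xi_t$ and $\pi_t$ have the same parity, we can define integers $y_t,y'_t$ by
$$\xi_t=y_t+y'_t,\qquad\pi_t=y_t-y'_t.\tag{4}$$
We have $\xi_{t+1}=2\xi_t+z_{t+1}$ and
$$\pi_{t+1}=\begin{cases}\lfloor\pi_t/2\rfloor+U\beta_t/2&\text{in a forced step},\\ \pi_t+z_{t+1}&\text{in a free step},\end{cases}\tag{5}$$
where $\beta_t=z_{t+1+\ell h}$. The second case uses that the bit before a free bit is zero. In a forced step, $\beta_t$ is a forced bit of block $r_t+L-1$. It is therefore a known function of $Z_{r_t-2},Z_{r_t-1},Z_{r_t}$.

These sequences are admissible, because $0\le\pi_t<U$ and $\pi_T=0$. Their values at $t_0$ are the same for all such streams, and we take them as the start values. They lie within $U/2$ of $\xi_{t_0}/2\in[2^{t_0-3},2^{t_0-2})$, and hence in $[D,2^{t_0}-D]$.

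**Views.** At time $t$, the *prefix* of a number $y$ is $\lfloor y/2^{b_t}\rfloor$. Its *view* consists of the last $3h$ bits of the prefix, read as three blocks. Call an integer $y$ *regular* if each block of its view starts with $0$ and the fractional part of $y/2^{b_t}$ lies in $[1/8,5/8]$. The view and regularity depend only on $y\bmod M_t$. A pair is regular if it is admissible and all its values are regular.

The intended pairs are regular. Indeed, $\xi_t/2^{b_t+1}$ has integer part $Z_1\cdots Z_{r_t}$. Its fractional part lies in $[1/4,1/2)$, since the next block starts with $01$. Both $y_t/2^{b_t}$ and $y'_t/2^{b_t}$ are within $1/64$ of it.

From now on we define $\xi_t$ and $\pi_t$ by (4) for every admissible pair.

**Lemma 12.** *Suppose $y_t$ is regular in an admissible pair. Then $y_t$, $y'_t$, and $\xi_t/2$ have the same prefix. If $t<T$, then $y_{t+1}\bmod M_{t+1}<M_{t+1}/2$, and in a forced step $y_{t+1}$ has the same view as $y_t$. The same holds with $y$ and $y'$ exchanged.*

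*Proof.* We have $\pi_T=0$ and $|\pi_{t+1}-2\pi_t|\le2U$. Backward induction gives $|\pi_t|\le2U\le2^{b_t}/16$, which implies the first claim. Similarly, $|y_{t+1}/2-y_t|\le U/2$ shows that $\lfloor y_{t+1}/2^{b_t+1}\rfloor$ is the prefix of $y_t$.

In a forced step $b_{t+1}=b_t+1$, so the view is unchanged. In a free step $b_{t+1}=b_t+1-h$, so the view loses its first block and gains a last one. In both cases the new view starts with $0$. ∎

**The Energy.** For a regular pair, compute $\beta_t$ by applying the known function above to the view at time $t$. Let $\chi_t=1$ if the last block of this view fails the test for block $r_t$, and let $\chi_t=0$ otherwise. Put $e_t=\xi_{t+1}-2\xi_t$ and $\rho_t=2^{-\lfloor t/h\rfloor}$, and define

| Step | $d_t$ | $\kappa_t$ | $a_t$ |
|---|---|---|---|
| forced | $\pi_t-2\pi_{t+1}+U\beta_t$ | $\rho_t/3$ | $1$ |
| free | $\pi_{t+1}-\pi_t$ | $\rho_t/2$ | $2$ |

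The *energy* of the pair is
$$\mathcal E=\sum_{t_0\le t<T}\kappa_t\bigl(e_t(e_t-1)+a_td_t(d_t-1)\bigr)+\sum_{t_0<t\le T}\chi_t.$$
Every term is nonnegative, since $e_t$ and $d_t$ are integers.

**Lemma 13.** *A regular pair of energy zero exists if and only if $\psi$ is satisfiable.*

*Proof.* If $\psi$ is satisfiable, take an accepting stream whose unused free bits are zero. By (5), its intended pair has $e_t,d_t\in\{0,1\}$ and $\chi_t=0$ throughout.

Conversely, suppose $\mathcal E=0$, so that $e_t,d_t\in\{0,1\}$ and $\chi_t=0$ for all $t$. Let $z$ be the stream with $z_{t+1}=e_t$ in each free step and all other free bits zero. We show by induction that $\xi_t$ and $\pi_t$ are the integers defined from $z$. This holds at $t_0$. If it holds at $t$, then by Lemma 12 the view is $Z_{r_t-2},Z_{r_t-1},Z_{r_t}$.

In a forced step, $\beta_t$ thus has its correct value, and $d_t\in\{0,1\}$ implies the first case of (5). So $\pi_{t+1}$ is correct. By (4),
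$$e_t\equiv\xi_{t+1}\equiv\pi_{t+1}\equiv z_{t+1}\pmod2,$$
and therefore $\xi_{t+1}$ is correct too.

In a free step, $\xi_{t+1}$ is correct by the choice of $z$. Since $\pi_t$ is even, we have $d_t\equiv\pi_{t+1}\equiv\xi_{t+1}\equiv z_{t+1}\pmod2$. This gives the second case of (5).

Every tested block has index $r_t$ for some $t_0<t\le T$. Hence $z$ is accepting. ∎

**Realizing the Energy.** Choose $V_t(\delta)=\kappa_t(2\delta^2-\delta)$. Since $\delta_t+\delta'_t=e_t$ and $\delta_t-\delta'_t=\pi_{t+1}-2\pi_t$,
$$V_t(\delta_t)+V_t(\delta'_t)=\kappa_te_t(e_t-1)+\kappa_t(\pi_{t+1}-2\pi_t)^2.$$
Expanding the squares verifies the identity
$$\kappa_t(\pi_{t+1}-2\pi_t)^2=\rho_t\pi_t^2-\rho_{t+1}\pi_{t+1}^2+\begin{cases}\kappa_t(\pi_t-2\pi_{t+1})^2&\text{forced},\\ 2\kappa_t(\pi_{t+1}-\pi_t)^2&\text{free}.\end{cases}$$
The first two terms on the right telescope to the constant $\rho_{t_0}\pi_{t_0}^2$. To turn the last term into $\kappa_ta_td_t(d_t-1)$, we must add
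$$\kappa_t\bigl((2U\beta_t-1)(\pi_t-2\pi_{t+1})+U\beta_t(U\beta_t-1)\bigr)$$
in a forced step, and $2\kappa_t(\pi_t-\pi_{t+1})$ in a free step.

By Lemma 12, the bit $\beta_t$ of a forced step can be computed from the view at either time $t$ or time $t+1$. Collecting terms by time, every regular pair satisfies
$$\mathcal E=c_1+\sum_{t_0\le t<T}\bigl(V_t(\delta_t)+V_t(\delta'_t)\bigr)+\sum_{t_0<t\le T}(\alpha_t\pi_t+\zeta_t).$$
Here $c_1$ is a known constant, and $\alpha_t,\zeta_t$ are known functions of the view at time $t$. For a regular residue $y$, define
$$F_t(y)=\alpha_ty+\zeta_t,\qquad F'_t(y)=-\alpha_ty,$$
with $\alpha_t$ and $\zeta_t$ evaluated on the view of $y$. In a regular pair, $y_t$ and $y'_t$ have the same prefix. They thus have the same view, and their residues modulo $M_t$ differ by $\pi_t$. Consequently, (3) equals $\mathcal E-c_1$ on every regular pair.

**Excluding Irregular Pairs.** Let $B\ge1$ be an integer upper bound on $\sum_t(2\|V_t\|+\|F_t\|+\|F'_t\|)$, where the tables are taken over regular residues only. On irregular residues, set both tables at time $t$ to
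$$\Lambda_t=(13T^2M)^{T+1-t}B.$$
Regular pairs exist and have objective (3) at most $B$.

Suppose an admissible pair first becomes irregular at time $t$. Then $t>t_0$. By Lemmas 10 and 12, the functions $S$ and $S'$ agree with the tables up to and including time $t$, so one term equals $\Lambda_t$. Each later term $S$ or $S'$ has absolute value at most $5TM\Lambda_{t+1}$. The objective is therefore at least
$$\Lambda_t-B-10T^2M\Lambda_{t+1}>B.$$
Hence the minimum of (3) is attained by a regular pair. By Lemma 13, it equals $-c_1$ exactly when $\psi$ is satisfiable.

### 6.4 Analysis

We have $\ell h=s/2+O(\sqrt s)$ and $T=|\psi|^{O(1)}$. Lemma 10 thus gives an instance with
$$n=O(TM)=2^{s/2+O(\sqrt s)}|\psi|^{O(1)}$$
keys. All weights have magnitude $2^{T^{O(1)}}$. By the formula in Appendix A, they have a common denominator of the form $3\cdot2^{O(T)}\prod_{1\le i\le\log M}(2^i-1)$. Clearing it gives integer weights with $b=|\psi|^{O(1)}$ bits.

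The instance and the constants can be computed from the formulas above in $(nb)^{O(1)}$ time and $nb^{O(1)}$ bits. We store the instance, run the algorithm assumed in Theorem 3, and compare the result with the value that corresponds to energy zero. This takes $2^{O(s)}|\psi|^{O(1)}$ time and
$$n^{2-\varepsilon}b^{O(1)}=2^{(1-\varepsilon/2)s+O(\sqrt s)}|\psi|^{O(1)}\le2^{(1-\varepsilon/3)s}|\psi|^{O(1)}$$
space, which proves Theorem 3.

## References

[1] A. Aggarwal, M. M. Klawe, S. Moran, P. Shor, and R. Wilber. Geometric applications of a matrix-searching algorithm. *Algorithmica*, 2:195–208, 1987.

[2] E. Allender, S. Chen, T. Lou, P. A. Papakonstantinou, and B. Tang. Width-parametrized SAT: Time–space tradeoffs. *Theory of Computing*, 10:297–339, 2014. See also arXiv:1108.2385.

[3] G. Barnes, J. F. Buss, W. L. Ruzzo, and B. Schieber. A sublinear space, polynomial time algorithm for directed s-t connectivity. *SIAM J. Comput.*, 27(5):1273–1282, 1998.

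[4] R. E. Burkard, B. Klinz, and R. Rudolf. Perspectives of Monge properties in optimization. *Discrete Appl. Math.*, 70(2):95–161, 1996.

[5] D. Chakraborty and R. Tewari. An $O(n^\epsilon)$ space and polynomial time algorithm for reachability in directed layered planar graphs. arXiv:1501.05828, 2015.

[6] E. N. Gilbert and E. F. Moore. Variable-length binary encodings. *Bell System Tech. J.*, 38(4):933–967, 1959.

[7] D. S. Hirschberg. A linear space algorithm for computing maximal common subsequences. *Commun. ACM*, 18(6):341–343, 1975.

[8] D. S. Hirschberg, L. L. Larmore, and M. Molodowitch. Subtree weight ratios for optimal binary search trees. Technical report, University of California, Irvine, 1986.

[9] T. C. Hu and A. C. Tucker. Optimal computer search trees and variable-length alphabetical codes. *SIAM J. Appl. Math.*, 21(4):514–532, 1971.

[10] M. Karpinski, L. L. Larmore, and W. Rytter. Sequential and parallel subquadratic work algorithms for constructing approximately optimal binary search trees. In *Proc. 7th SODA*, 1996.

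[11] D. E. Knuth. Optimum binary search trees. *Acta Informatica*, 1:14–25, 1971.

[12] L. L. Larmore. A subquadratic algorithm for constructing approximately optimal binary search trees. *J. Algorithms*, 8(4):579–591, 1987.

[13] L. L. Larmore and B. Schieber. On-line dynamic programming with applications to the prediction of RNA secondary structure. *J. Algorithms*, 12(3):490–515, 1991.

[14] P. M. Lewis, R. E. Stearns, and J. Hartmanis. Memory bounds for recognition of context-free and context-sensitive languages. In *Proc. 6th SWCT*, pages 191–202, 1965.

[15] K. Mehlhorn. Nearly optimal binary search trees. *Acta Informatica*, 5:287–295, 1975.

[16] M. Pilipczuk and M. Wrochna. On space efficiency of algorithms working on structural decompositions of graphs. arXiv:1509.05896, 2015.

[17] S. Thite. Optimum binary search trees on the hierarchical memory model. Master's thesis, University of Illinois at Urbana-Champaign, 2001. arXiv:0804.0940.

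[18] F. F. Yao. Efficient dynamic programming using quadrangle inequalities. In *Proc. 12th STOC*, pages 429–435, 1980.

## A Proof of Lemma 9

Write $m=2^a$ and define $G(y,v)=\nu(y+m-v)$ for $0\le y,v<m$. Since $0<y+m-v<2m$, this entry counts the indices $j\in\{1,\dots,a\}$ with $y\equiv v\pmod{2^j}$.

Let $P_j$ be the matrix that averages a vector over each residue class modulo $2^j$, and put $P_0=0$. Then $P_a$ is the identity and $P_iP_j=P_{\min(i,j)}$. Thus the matrices $P_j-P_{j-1}$ are mutually orthogonal projections that sum to the identity. We have
$$G=\sum_{j=1}^a2^{a-j}P_j=\sum_{j=1}^a(2^{a-j+1}-1)(P_j-P_{j-1}),$$
and therefore
$$G^{-1}=\sum_{j=1}^a\frac{P_j-P_{j-1}}{2^{a-j+1}-1}.$$
Averaging does not increase the maximum norm, so $\|G^{-1}F\|\le2\|F\|\sum_{j=1}^a2^{j-a}\le4\|F\|$. Set
$$\eta_{m-v}=4\|F\|-(G^{-1}F)(v).$$
These numbers lie in $[0,8\|F\|]$. Every row of $G$ sums to $m-1$, and hence
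$$\sum_{i=1}^m\eta_i\nu(y+i)=4(m-1)\|F\|-F(y).$$
This is the claim with $\omega=4(m-1)\|F\|$. ∎
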